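\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\fs}{f^{\circ}}
\newcommand{\para}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}

\title{Strong Determinacy of Countable\\ Stochastic Games at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiefer, Mayr, Shirmohammadi and Wojtczak proved that countable turn-based
stochastic games with Borel events are strongly determined at the probability
threshold~$1$. At other thresholds it can happen that neither player has a
winning strategy.

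We extend their theorem to every real threshold and every Borel payoff whose
expectations are defined. A \emph{fork} is a random position with one successor
where the maximizer has no optimal strategy and another where the minimizer has
none. We show that forks are the only obstruction to strong determinacy: either
the minimizer can keep the expected payoff below~$c$, or the maximizer can
secure~$c$ when the game is stopped and paid its value at the first fork.
Hence a game is strongly determined after every history iff after every history
some player has an optimal strategy. This settles a conjecture of Bro\v{z}ek.

We also give an extension to all thresholds for concurrent games, and we
classify the objectives that are always strongly determined. For finitely
branching turn-based games, these are exactly the open and the closed events.
\end{abstract}

\begin{IEEEkeywords}
stochastic games, strong determinacy, optimal strategies, Borel payoffs
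\end{IEEEkeywords}

\section{Introduction}

\para{Stochastic games.}
Two players, Max and Min, move a token through a countable graph in which some
moves are left to chance. A Borel function~$f$ assigns a payoff to each infinite
play. Max (he) wants the expectation $\Ex f$ to be large and Min (she) wants it
to be small. If $f$ is the indicator of an event, such as reachability or
B\"uchi, then $\Ex f$ is a probability. Games are turn-based unless we call them
concurrent.

\para{Weak determinacy.}
For bounded~$f$ these games have a value~\cite{Mar98,MS98}. Unbounded payoffs
are treated in~\cite{BKN} for total rewards and in~\cite{Unb} for Blackwell
games. Each player can approach the value, but possibly neither can attain it.

\para{Strong determinacy.}
The threshold objective $(f,\ge c)$ is \emph{strongly determined} if Max has one
strategy that yields $\Ex f\ge c$ against all replies, or Min has one that
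yields $\Ex f<c$ against all replies. The definition for $(f,>c)$ is analogous.
Weak determinacy decides all thresholds except the value itself.

\para{Almost-sure objectives.}
Gimbert and Horn~\cite{GH} proved strong determinacy at the threshold~$1$ for
tail events in finite games. Kiefer, Mayr, Shirmohammadi and
Wojtczak~\cite[Theorem~2]{KMSW} extended this to all Borel events in countable
games. Their theorem is the starting point of this paper. For a version in
Blackwell games, see~\cite[Section~5.2]{Unb}.

\para{Other thresholds.}
Reachability is strongly determined at all thresholds in finitely branching
games~\cite{BBKO,Krc}, but not in infinitely branching ones~\cite{BBKO}. For
B\"uchi objectives even finite branching does not
suffice~\cite[Theorem~3]{KMSW}. Bro\v{z}ek~\cite[Conjecture~1]{Bro11}
conjectured that a game with any Borel event is strongly determined at all
thresholds if one of the players has an optimal strategy everywhere. He proved
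this for reachability~\cite{Bro13}. For concurrent games the corresponding
statement is false, as Asadi, Brice and Henzinger showed with a finite
example~\cite{ABH}.

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class of games & Borel events & Bounded Borel payoffs\\ \hline
Turn-based, finitely branching at states of Min & open & lower semicontinuous\\ \hline
Turn-based, finitely branching at states of Max & closed & upper semicontinuous\\ \hline
Turn-based, finitely branching & open or closed & lower or upper semicontinuous\\ \hline
Concurrent, finite action sets & clopen & continuous\\ \hline
\end{tabular}
\smallskip
\caption{The objectives that are strongly determined at all thresholds in all
games of a class (Theorem~\ref{thm:class}). Each condition is necessary and
sufficient. Sufficiency for events in the first three rows is due
to~\cite{BBKO,Bro13}, and in the last row it is standard.}
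\label{tab:class}
\end{table*}

\para{Contribution to determinacy.}
The counterexamples in \cite{BBKO,KMSW} begin with a coin toss between a game in
which Max has no optimal strategy and a game in which Min has none. We call this
pattern a \emph{fork}, and we show that it accounts for every failure of strong
determinacy. Let $\fs$ be the payoff obtained by stopping at the first fork and
paying its value. Theorem~\ref{thm:main} states that, for every real~$c$,
\begin{center}
\emph{either Min can enforce $\Ex f<c$,\\ or Max can enforce $\Ex\fs\ge c$, and
not both.}
\end{center}
There is no assumption on branching or on optimal strategies, and $f$ may be
unbounded in both directions. For events and $c=1$ this is the theorem
of~\cite{KMSW}. It also yields Bro\v{z}ek's conjecture under a weaker hypothesis
that is necessary as well as sufficient: the player who has an optimal strategy
may vary with the history (Corollary~\ref{cor:iff}).

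For concurrent games with bounded payoffs we prove a different extension of
almost-sure determinacy (Theorem~\ref{thm:conc}). Either Min can enforce
$\Ex f<c$, or a single strategy of Max obtains~$c$ against all strategies of Min
that enforce $\Ex f\le c$.

\para{Contribution to the classification of objectives.}
The question which Borel objectives are strongly determined in finitely
branching games goes back to~\cite{BBKO}. Table~\ref{tab:class} gives the full
answer for this class of games and for three others.

\section{Preliminaries}

A \emph{game} $\game$ has a countable set of states, each with at least one
successor. Every state belongs to Max, belongs to Min, or is \emph{random}.
A random state carries a distribution that gives each of its successors positive
probability. The game is \emph{finitely branching} if all successor sets are
finite.

Fix an initial state. The finite paths from it are the \emph{histories}. They
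form a countable tree with root~$r$, and each history has the type of its last
state. If $h'$ is a successor of a random history, then $p(h')$ is the
probability of the move to~$h'$. A \emph{play} is an infinite branch, and $[h]$
is the set of plays through~$h$. The sets $[h]$ generate the topology on plays,
and an \emph{event} is a Borel set. A \emph{subgame} is a subtree that contains
all successors of its random histories and some successor of each of its other
histories.

\para{Strategies.}
A strategy maps each history of its player to a distribution on the successors.
We write $\sigma$ for strategies of Max and $\pi$ for those of Min. Starting at
a history~$h$, a pair $\sigma,\pi$ induces a probability measure
$\Prob_{h,\sigma,\pi}$ on~$[h]$, with expectation $\Ex_{h,\sigma,\pi}$. We drop
subscripts that are clear from the context and write $\Ex(\varphi;D)$ for
$\Ex(\varphi 1_D)$. The histories along a play $w$ started at~$h$ are
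$w_0=h,w_1,w_2,\dots$ The play \emph{visits} a set~$K$ if some $w_n$ lies
in~$K$, and otherwise it \emph{avoids}~$K$. We often use that strategies can be
chosen independently below incomparable histories.

\para{Payoffs.}
A \emph{payoff} is a Borel function $f$ from plays to $[-\infty,\infty]$ such
that $\Ex_{r,\sigma,\pi}f$ is defined for all $\sigma,\pi$. That is, for each
pair, one of $\Ex f^+$ and $\Ex f^-$ is finite. The same then holds from every
history, since each history has positive probability under some pair. Events are
identified with their indicators. A strategy \emph{enforces} an inequality
from~$h$ if the inequality holds against every opposing strategy.

\para{Standard facts.}
\begin{enumerate}
\item[(F1)] A turn-based game without chance moves, with arbitrary sets of moves
and a Borel winning set, has a winning strategy for one
player~\cite{Mar75},~\cite[Theorem~20.5]{Kec}.
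\item[(F2)] A private random choice among countably many strategies of a player
(a \emph{mixture}) is equivalent to a single strategy~\cite{Kuhn}.
\item[(F3)] If $\varphi$ is integrable, then
$\Ex_{w_n,\sigma,\pi}\varphi\to\varphi(w)$ almost surely. This is L\'evy's
theorem~\cite[Section~4.6]{Dur}.
\item[(F4)] Let $T$ be a set of histories. Suppose that each step within~$T$ is
at least as likely under $\sigma',\pi'$ as under $\sigma,\pi$. Then
$\Prob_{h,\sigma,\pi}(D)\le\Prob_{h,\sigma',\pi'}(D)$ for every event~$D$ whose
plays stay in~$T$.
\end{enumerate}
For (F4), restrict $\Prob_{h,\sigma,\pi}$ to the plays that stay in~$T$. The
result is at most $\Prob_{h,\sigma',\pi'}$ on each set~$[k]$, hence on open
sets, and hence on all events by outer regularity.

\section{Determinacy}

\subsection{Values, Optimal Strategies and Forks}

\begin{theorem}\label{thm:weak}
For every payoff $f$, every history $h$ has a \emph{value}
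\[
\val(h):=\sup_\sigma\inf_\pi\Ex_{h,\sigma,\pi}f
=\inf_\pi\sup_\sigma\Ex_{h,\sigma,\pi}f .
\]
\end{theorem}

For bounded $f$ this is in~\cite{Mar98,MS98}; see \cite{BKN,Unb} for unbounded
payoffs. We claim no novelty for it, but Subsection~\ref{sec:weights} contains a
proof in the generality that we need.

A strategy of Max is \emph{$\epsilon$-optimal} from~$h$ if it enforces
$\Ex f\ge\val(h)-\epsilon$, and one of Min is if it enforces
$\Ex f\le\val(h)+\epsilon$. \emph{Optimal} means $0$-optimal. The objective
$(f,\ge c)$ is \emph{strongly determined at~$h$} if, from~$h$, Max can enforce
$\Ex f\ge c$ or Min can enforce $\Ex f<c$. For $(f,>c)$ the two inequalities are
$\Ex f>c$ and $\Ex f\le c$. Thresholds are real numbers.

A \emph{fork} is a random history of finite value with two distinct successors
$h',h''$ such that Max has no optimal strategy from~$h'$ and Min has none
from~$h''$. For a play $w$ started at~$h$, the \emph{stopped payoff} is
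\[
\fs(w):=\begin{cases}
\val(k)&\text{if $k$ is the first fork that $w$ visits,}\\
f(w)&\text{if $w$ visits no fork.}
\end{cases}
\]
Its expectations are defined, as we check in Subsection~\ref{sec:weights}.

\begin{theorem}\label{thm:main}
Let $f$ be a payoff in a countable, possibly infinitely branching game, and let
$c\in\mathbb{R}$. From every history:
\begin{enumerate}
\item[(a)] either Min can enforce $\Ex f<c$, or Max can enforce $\Ex\fs\ge c$,
and not both;
\item[(b)] either Max can enforce $\Ex f>c$, or Min can enforce $\Ex\fs\le c$,
and not both.
\end{enumerate}
\end{theorem}

Thus $(f,\ge c)$ fails to be strongly determined at a given history precisely
when Max can enforce $\Ex\fs\ge c$ but cannot enforce $\Ex f\ge c$.

To recover \cite[Theorem~2]{KMSW}, let $f$ be an event and $c=1$. At a history
of value~$1$ every strategy of Min is optimal. So a fork has a successor of
value less than~$1$, and its own value is less than~$1$. A strategy that
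enforces $\Ex\fs\ge1$ therefore almost surely avoids the forks and satisfies the
event.

\begin{corollary}\label{cor:iff}
For every game and payoff the following are equivalent.
\begin{enumerate}
\item[(1)] All threshold objectives are strongly determined at all histories.
\item[(2)] From every history of finite value, at least one player has an
optimal strategy.
\item[(3)] There is no fork.
\end{enumerate}
\end{corollary}

\begin{proof}
A winning strategy at the threshold $\val(h)$ is optimal, so (1) implies~(2).
Neither player has an optimal strategy from a fork (Lemma~\ref{lem:fork}), so
(2) implies~(3). Without forks we have $\fs=f$, so (3) implies~(1) by
Theorem~\ref{thm:main}.
\end{proof}

For tail (i.e., prefix-independent) events and for reachability, it makes no
difference whether these conditions are imposed at all histories or at all
initial states. For such events the corollary contains Bro\v{z}ek's conjecture
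as he stated it. For general events it proves the conjecture with ``state'' read
as ``history''. The next example shows that this reading is necessary.

\begin{example}
Consider the following version of the reachability game of~\cite{BBKO}. A random
state~$i$ leads with equal probabilities to a state of Max and a state of Min.
The owner chooses $n\ge1$. The target is then reached with probability
$1-2^{-n}$ if Max chose, and $2^{-n}$ if Min chose. So $i$ is a fork of
value~$1/2$. Add an initial state~$q$ that offers a choice between~$i$ and a
fair coin that decides whether the target is reached.

If $q$ belongs to Max, then he enforces $\Ex f\ge1/2$ by taking the coin. So an
objective can be strongly determined at a history from which a fork of the same
value is reachable. If $q$ belongs to Min, then the coin is optimal for her.
Nevertheless $(f,\ge1/2)$ is not strongly determined at~$q$, because Max can
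enforce $\Ex\fs\ge1/2$ but not $\Ex f\ge1/2$. Now remove from the event all
plays that do not start in~$q$. Min then has an optimal strategy from every
initial state, and strong determinacy still fails at~$q$.
\end{example}

The proof of Theorem~\ref{thm:main} replaces the payoff by a sign, which records
whether a play pays less than, exactly, or more than the limit of the values
along it. This follows the description of optimal gambling by Dubins and
Savage~\cite{DS}. Unbounded payoffs are handled by Doob's $h$-transform. The
central step is Lemma~\ref{lem:sign}, a determinacy result for games with three
outcomes. It uses reset strategies and L\'evy's theorem in the manner
of~\cite{GH,KMSW}.

\subsection{Change of Measure}\label{sec:weights}

A \emph{weight} is a map $u$ from histories to $[1,\infty)$ that is unchanged by
the moves of the players and satisfies $u(h)=\sum_{h'}p(h')u(h')$ at random
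histories. Here and below such sums range over the successors. Let $\game^u$ be
the game on the same tree with probabilities $p(h')u(h')/u(h)$, and write
$\Prob^u,\Ex^u$ for its measures and expectations. Put
$u_\infty(w):=\limsup_n u(w_n)$. By convention $\varphi/u_\infty:=0$ wherever
$u_\infty=\infty$.

\begin{lemma}\label{lem:weight}
Fix $h,\sigma,\pi$. For every history $k$ extending~$h$ and every Borel function
$\varphi\ge0$,
\[
\Prob[k]\,u(k)=u(h)\,\Prob^u[k],\qquad
\Ex\varphi=u(h)\,\Ex^u(\varphi/u_\infty).
\]
\end{lemma}

\begin{proof}
The first identity is a telescoping product. It says that $u(w_n)/u(h)$ is the
density of $\Prob^u$ with respect to $\Prob$ on the first $n$ moves. This is a
nonnegative $\Prob$-martingale, so $\Prob(u_\infty<\infty)=1$. The Lebesgue
decomposition for such densities \cite[Theorem~4.3.5]{Dur} states that
$\Prob^u(D\cap\{u_\infty<\infty\})=\Ex(u_\infty;D)/u(h)$ for all events~$D$.
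Integrating $\varphi/u_\infty$ gives the second identity.
\end{proof}

\begin{lemma}\label{lem:reduce}
Possibly after exchanging the players and negating~$f$, there are a weight $u$
and a payoff $f'\ge1$ such that
\[
\Ex_{h,\sigma,\pi}(f;D)=u(h)\,\Ex^u_{h,\sigma,\pi}(f'-2;D)
\]
for all $h,\sigma,\pi$ and all events~$D$.
\end{lemma}

\begin{proof}
Suppose that $\Ex_r f^+$ and $\Ex_r f^-$ are both unbounded over the strategy
pairs. Choose pairs $\sigma_n,\pi_n$ for $n\ge1$, with $\Ex f^+\ge4^n$ for
even~$n$ and $\Ex f^-\ge4^n$ for odd~$n$. Let each player mix with
probabilities~$2^{-n}$. The resulting measure is at least
$\sum_n4^{-n}\Prob_{r,\sigma_n,\pi_n}$, so both expectations are infinite. This
contradicts the definition of a payoff.

By symmetry we may thus assume that
$m(h):=\sup_{\sigma,\pi}\Ex_{h,\sigma,\pi}(1+f^-)$ is finite at~$r$, and hence
everywhere. Moves of the players do not increase~$m$, and
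$m(h)=\sum_{h'}p(h')m(h')$ at random histories. Put $u(r):=m(r)$. Keep $u$
unchanged along moves of the players, and put $u(h'):=u(h)m(h')/m(h)$ along
random moves. Then $u$ is a weight and $u\ge m$.

By (F3), $1+f^-\le u_\infty$ holds $\Prob$-almost surely. So the event
$\{u_\infty<\infty,\ f<-u_\infty\}$ is $\Prob$-null, and by
Lemma~\ref{lem:weight} it is $\Prob^u$-null. Put $f':=2+\max(f/u_\infty,-1)$ and
apply Lemma~\ref{lem:weight} to $f^+1_D$ and $f^-1_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:reduce} we may assume $f\ge1$. We use Martin's auxiliary
game~\cite{Mar98}. Fix a real $c>0$. The players maintain a history~$k$ and a
budget~$b$, initially $h$ and~$c$. If $k$ belongs to a player, then that player
chooses a successor and the budget stays the same. If $k$ is random, then Min
names a map $\beta$ from the successors to $[0,\infty)$ with
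$\sum_{k'}p(k')\beta(k')\le b$. Max answers with a successor~$k'$, and the
budget becomes $\beta(k')$. Min wins if the play $w$ and the budgets $b_n$
satisfy $f(w)\le\limsup_n b_n$. By (F1) one player has a winning strategy.

If Min has one, then it defines a strategy $\pi$ in~$\game$ and a budget for
every history consistent with~$\pi$. Against every~$\sigma$ the budgets form a
nonnegative supermartingale. They converge almost surely, and Fatou's lemma
gives $\Ex f\le c$.

Suppose that Max has a winning strategy $\tau$, and let $0<c'<c$. We construct a
deterministic $\sigma$ and numbers $t(k)\ge0$ with $t(h)=c'$, such that $1+t$ is
a weight on the subgame of histories consistent with~$\sigma$. As long as
$t(k)>0$, we maintain a position of the auxiliary game that is consistent
with~$\tau$ and has history~$k$ and a budget $b>t(k)$. At his own histories Max
follows~$\tau$. Once $t$ is~$0$ it remains~$0$, and he plays arbitrarily.

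It remains to treat a random $k$ with $t(k)>0$. With $\sup\emptyset:=0$, put
\begin{equation}\label{eq:iota}
\iota(k'):=\sup\{\beta(k')\mid\beta\text{ is legal and $\tau$ answers }k'\}.
\end{equation}
This is finite, being at most $b/p(k')$. We have
$\sum_{k'}p(k')\iota(k')\ge b$. Otherwise $\iota+\eta$ would be legal for some
$\eta>0$, and the answer of~$\tau$ would contradict~\eqref{eq:iota}. So the sum
over some finite set of successors exceeds~$t(k)$. Put $t:=\lambda\iota$ on this
set and $t:=0$ on the other successors, where $\lambda<1$ is such that
$\sum_{k'}p(k')t(k')=t(k)$. If $t(k')>0$, then extend the position by a
map~$\beta$ with answer~$k'$ and $\beta(k')>t(k')$.

On every play consistent with~$\sigma$, either $t$ is eventually~$0$ or
$\limsup t(w_n)\le\limsup b_n<f(w)$. So for $u:=1+t$, the function $u_\infty$ is
everywhere finite and at most $1+f$. Lemma~\ref{lem:weight} with
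$\varphi=u_\infty$ gives $\Ex u_\infty=1+c'$. Hence $\sigma$ enforces
$\Ex f\ge c'$.

Thus for every $c>0$ we have $\inf\sup\le c$ or $\sup\inf\ge c$, and the two
quantities are equal.
\end{proof}

In Lemma~\ref{lem:reduce}, the values of $(\game,f)$ and $(\game^u,f')$ are
related by $\val=u\cdot(\val'-2)$. The two games have the same optimal
strategies and the same forks. Splitting the plays according to their first
fork, Lemmas \ref{lem:weight} and~\ref{lem:reduce} show that $\fs$ has an
integrable negative part and that $\Ex_h\fs=u(h)(\Ex^u_h(f')^\circ-2)$.
Exchanging the players and negating $f$ preserves forks and exchanges the two
parts of Theorem~\ref{thm:main}. So \emph{for the rest of this section we assume
$f\ge1$}.

The value of a history is the supremum, the infimum or the $p$-average of the
values of its successors, according to whether it belongs to Max, belongs to Min
or is random. The \emph{guarantee}
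$\gamma_\sigma(h):=\inf_\pi\Ex_{h,\sigma,\pi}f\le\val(h)$ satisfies the same
equations, except that it is a $\sigma$-average at histories of Max. The dual
statement holds for $\gamma_\pi(h):=\sup_\sigma\Ex_{h,\sigma,\pi}f\ge\val(h)$.
All these equations follow by choosing strategies independently below the
successors.

\begin{lemma}\label{lem:fork}
Neither player has an optimal strategy from a fork. Every lower bound that a
strategy of Max enforces on $\Ex f$, strict or not, is also enforced by it on
$\Ex\fs$. The same holds for Min and upper bounds.
\end{lemma}

\begin{proof}
Let $k$ be a fork and $\sigma$ any strategy. We have $\gamma_\sigma\le\val$ at
all successors of~$k$, strictly at one of them. As $\val(k)$ is finite,
$\gamma_\sigma(k)<\val(k)$. So Min has a reply to $\sigma$ from~$k$ with
$\Ex f<\val(k)$. Given~$\pi$, let $\pi'$ follow $\pi$ up to the first fork and
then use this reply. Then $\Ex_{\sigma,\pi'}f\le\Ex_{\sigma,\pi}\fs$, which
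proves the claim about lower bounds. The argument for Min is dual.
\end{proof}

\subsection{Games with Three Outcomes}

The first lemma is a form of the reset technique of~\cite{GH,KMSW}.

\begin{lemma}\label{lem:reset}
Let $\ev$ be an event.
\begin{enumerate}
\item[(1)] Suppose that a strategy $\tau$ of either player enforces
$\Prob(\ev)\ge\delta>0$ from~$h$. Then there is a set $K$ of histories, with
$h\notin K$, such that under $\tau$ and any opposing strategy the play avoids
$K$ with probability at least $\delta/2$, and almost every play that avoids $K$
is in~$\ev$.
\item[(2)] If Max can enforce $\Prob(\ev)\ge1/2$ from every history, then he can
enforce $\Prob(\ev)=1$ from every history.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ consist of the histories from which some reply to~$\tau$ gives
$\Prob(\ev)<\delta/2$. Take any opposing strategy, and let $q$ be the
probability of avoiding~$K$. Switching to such a reply at the first visit to~$K$
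shows that $\delta\le q+\delta/2$. Along a play that avoids~$K$, the conditional
probability of~$\ev$ never drops below $\delta/2$. By (F3) almost every such
play is in~$\ev$.

(2) For each $h$ choose $\sigma_h$ that enforces $\Prob(\ev)\ge1/2$, and let
$K_h$ be given by~(1). From~$h$, Max follows $\sigma_h$ until he visits some
$k\in K_h$, then follows $\sigma_k$ until he visits~$K_k$, and so on. Each phase
lasts forever with conditional probability at least~$1/4$. So almost surely some
phase lasts forever, and by~(1) the play is then almost surely in~$\ev$.
\end{proof}

Let $\chi$ be a Borel map from plays to $\{-1,0,1\}$. A strategy of Max is
\emph{safe} from~$h$ if it enforces $\Prob(\chi\ge0)=1$. A strategy of Min is
\emph{safe} if it enforces $\Prob(\chi\le0)=1$, and \emph{strict} if it is safe
and also enforces $\Prob(\chi<0)>0$. Let $A$ and $B$ be the sets of histories
from which Max and Min, respectively, have a safe strategy. A \emph{$\chi$-fork}
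is a random history with distinct successors $h'\notin A$ and $h''\notin B$.

\begin{lemma}\label{lem:sign}
From every history, Min has a strict strategy, or Max can enforce with
probability~$1$ that $\chi\ge0$ or a $\chi$-fork is visited.
\end{lemma}

\begin{proof}
Let $W$ be the set of histories from which the second alternative holds. It
contains $A$ and all $\chi$-forks, and it contains every random history whose
successors all lie in~$W$. A history of Min is in~$B$ iff some successor is. Any
other history is in~$B$ iff all its successors are.

Let $Z$ be the set of histories in~$B$ from which Min has no strict strategy. It
suffices to show that every history is in $W\cup B$ and that $Z\subseteq W$.

\para{Step 1: every history is in $W\cup B$.}
Let $N$ be the complement of $W\cup B$, and suppose $h\in N$. A random $k\in N$
has a successor outside~$W$, hence outside~$A$, and a successor outside~$B$.
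Since $k$ is not a $\chi$-fork, these are the same history $k^*\in N$. For the
same reason all other successors of~$k$ lie in $A\cap B$.

Consider the game without chance that starts at~$h$, moves from each random
$k\in N$ to~$k^*$, and ends when it leaves~$N$. Max wins if it ends in~$W$, or
if it never ends and $\chi\ge0$. By (F1) one player has a winning strategy. Let
that player follow it in~$\game$ as long as the play stays in~$N$.

Suppose the winner is Max. Then every play either stays in~$N$ and has
$\chi\ge0$, or leaves $N$ into~$W$. For an exit by a random move this holds
because $A\subseteq W$. By switching strategies at the exit, Max shows that
$h\in W$. Suppose the winner is Min. Then every play either stays in~$N$ and has
$\chi<0$, or leaves $N$ into~$B$. So $h\in B$. Both cases contradict $h\in N$.

\para{Step 2: the subgame on $Z$.}
Let $k\in Z$.
\begin{itemize}
\item If $k$ is random, then all successors are in~$B$. A strict strategy from
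one of them and safe strategies from the others would combine to a strict
strategy from~$k$. So all successors are in~$Z$.
\item If $k$ belongs to Max, then all successors are in~$B$. Min cannot have
strict strategies from all of them, so one is in~$Z$.
\item If $k$ belongs to Min, then some successor is in~$B$, and she has no
strict strategy from any successor. So some successor is in~$Z$. Those
outside~$Z$ are outside~$B$, and hence in~$W$ by Step~1.
\end{itemize}
Fix $h\in Z$. The histories reachable from~$h$ within~$Z$ therefore form a
subgame~$\game_Z$. If Max leaves it, then Min has a strict strategy from the new
history. If Min leaves it, then the new history is in~$W$.

\para{Step 3: in $\game_Z$ the event $\chi\ge0$ has value $1$ everywhere.}
Suppose not. By Theorem~\ref{thm:weak}, from some history~$k$ Min has a
strategy~$\pi$ that enforces $\Prob(\chi<0)\ge\delta>0$ in~$\game_Z$.
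Lemma~\ref{lem:reset}(1), applied in~$\game_Z$, gives a set $K\subseteq Z$. Let
Min play as follows in~$\game$. She follows $\pi$ until the play visits~$K$ or
Max leaves~$\game_Z$. In the first case she switches to a safe strategy, and in
the second case to a strict one.

Let $\sigma$ be arbitrary. Obtain a strategy $\sigma'$ of $\game_Z$ by moving
the probability of the moves that leave $\game_Z$ to moves that stay in it. By
(F4) and the choice of~$K$, almost every play on which Min never switches has
$\chi<0$. Hence $\chi\le0$ almost surely. If the second kind of switch has
positive probability, then $\Prob(\chi<0)>0$. Otherwise $\sigma$ agrees with
$\sigma'$ at all histories that are reached with positive probability
before~$K$, and so $\Prob(\chi<0)\ge\delta/2$. Thus the strategy of Min is
strict, which contradicts $k\in Z$.

\para{Step 4: $h\in W$.}
By Step~3 and Lemma~\ref{lem:reset}(2), Max can enforce $\Prob(\chi\ge0)=1$ in
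$\game_Z$. He follows this strategy in~$\game$. If Min leaves $\game_Z$, then
the play enters~$W$ and he switches to a strategy that witnesses this. By (F4),
almost every play that stays in $\game_Z$ has $\chi\ge0$. Hence $h\in W$.
\end{proof}

\subsection{From Payoffs to Three Outcomes}

Suppose that $\val(r)$ is finite. A \emph{mistake} is a move of a player that
changes the value. Mistakes of Max lower the value and mistakes of Min raise it.
A history or play is \emph{tight} if it contains no mistake. Tight histories
have finite value.

Let $u(h)$ be the value of the longest tight prefix of~$h$. Then $u$ is a
weight. Put $g:=f/u_\infty$ and
\[
\chi(w):=\begin{cases}
-1&\text{if Max makes the first mistake,}\\
1&\text{if Min makes the first mistake,}\\
\operatorname{sgn}(g(w)-1)&\text{if $w$ is tight.}
\end{cases}
\]
Safe and strict strategies and $\chi$-forks now refer to the game~$\game^u$.
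Under given strategies, the same histories have positive probability in $\game$
and in~$\game^u$.

Let $h$ be tight and let $K$ be a set of histories. Let $K_0$ be the set of
histories at which a play from~$h$ can visit $K$ for the first time, and let $V$
be the event that $K$ is visited. For all $\sigma,\pi$, Lemma~\ref{lem:weight}
gives
\begin{multline}\label{eq:stop}
\sum_{k\in K_0}\Prob_h[k]\,u(k)+\Ex_h(f;\neg V)\\
=\val(h)\big(\Prob^u_h(V)+\Ex^u_h(g;\neg V)\big).
\end{multline}
Both sides depend only on how the players act before visiting~$K$.

\begin{lemma}\label{lem:safe}
A strategy that is optimal from a tight history is safe from it. Consequently,
every $\chi$-fork is a tight fork.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal from a tight~$h$. Suppose that $k$ is tight and
$\gamma_\sigma(k)=\val(k)$. If $k$ is random, then $\gamma_\sigma=\val$ at all
its successors. If $k$ belongs to Max, then
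$\gamma_\sigma(k')\le\val(k')\le\val(k)$ for all successors~$k'$, so equality
holds throughout on the support of $\sigma(k)$. If $k$ belongs to Min and the
successor $k'$ is tight, then $\gamma_\sigma(k')\ge\gamma_\sigma(k)=\val(k')$.
By induction, $\sigma$ never makes the first mistake.

It remains to show that the set $D$ of tight plays with $g<1$ is null. Suppose
that $\delta:=\Prob^u_{h,\sigma,\pi}(D)>0$ for some~$\pi$. By (F4) we may assume
that $\pi$ makes no mistake at a tight history that has a tight successor. Put
\[
K:=\{k\mid\Prob^u_{k,\sigma,\pi}(D)<\delta/2\}.
\]
This set contains all tight histories without a tight successor. So every
$k\in K_0$ of positive probability is tight, and $u(k)=\val(k)$ there. Since
$\Prob^u(D\cap V)\le\delta/2$, we have $\Prob^u(\neg V)\ge\delta/2$. By (F3),
$g<1$ holds $\Prob^u$-almost surely on~$\neg V$. Therefore the right side
of~\eqref{eq:stop} is less than $\val(h)-\epsilon$ for some $\epsilon>0$. Let
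Min follow~$\pi$ and switch to an $\epsilon$-optimal strategy on visiting~$K$.
By~\eqref{eq:stop} she obtains $\Ex f<\val(h)$ against~$\sigma$, a
contradiction.

For Min, exchange the players, use $\gamma_\pi$ and the tight plays with $g>1$,
and reverse the inequalities between payoffs. The right side of~\eqref{eq:stop}
then exceeds $\val(h)+\epsilon$, and Max refutes the optimality of~$\pi$ in the
same way.

After a mistake $\chi$ is constant, so every $\chi$-fork is tight. It has finite
value and its successors are tight. By the first statement it is a fork.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The histories below a given one form a game with the same forks, so we may start
at~$r$. By Lemma~\ref{lem:fork} the alternatives exclude each other. If
$\val(r)\ne c$, then one of them holds by Theorem~\ref{thm:weak} and
Lemma~\ref{lem:fork}. So let $\val(r)=c$. To prove~(a), apply
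Lemma~\ref{lem:sign} to $\game^u$ and~$\chi$. There are two cases.

\para{Strategy $\hat\pi$:}
Suppose that Min has a strict strategy~$\pi$. Let $K$ be the set of histories
that are not tight. Since $\pi$ is safe, any $k\in K_0$ of positive probability
results from a mistake of Max, so $\val(k)<u(k)$. Let $\hat\pi$ follow $\pi$,
and switch at such a~$k$ to a strategy that enforces $\Ex f<u(k)$.

Fix~$\sigma$, and let $M$ be the common value of the two sides
of~\eqref{eq:stop}. Since $\pi$ is safe, $g\le1$ holds $\Prob^u$-almost surely
on~$\neg V$, and so $M\le c$. If $V$ has positive probability, then
$\Ex_{\sigma,\hat\pi}f<M\le c$. Otherwise strictness gives $\Prob^u(g<1)>0$, and
$\Ex_{\sigma,\hat\pi}f=M<c$. Hence $\hat\pi$ enforces $\Ex f<c$.

\para{Strategy $\hat\sigma$:}
Suppose that $\sigma$ enforces in $\game^u$, with probability~$1$, that
$\chi\ge0$ or a $\chi$-fork is visited. Let $K$ consist of the forks and the
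histories that are not tight. By Lemma~\ref{lem:safe}, no $\chi$-fork occurs
before~$K$ or after a mistake. Consider a $k\in K_0$ that has positive
probability under $\sigma$ and some~$\pi$.

If $k$ is tight, then it is the first fork of the play, and $\fs=u(k)$
on~$[k]$. If $k$ is not tight, then $\chi\ge0$ on~$[k]$. So the mistake was made
by Min, and $\val(k)>u(k)$. By Lemma~\ref{lem:fork}, Max can enforce
$\Ex\fs\ge u(k)$ from~$k$. Let $\hat\sigma$ follow $\sigma$ and switch to such a
strategy there.

On $\neg V$ we have $\fs=f$, and $g\ge1$ holds there $\Prob^u$-almost surely. So
for every~$\pi$, the expectation $\Ex_{\hat\sigma,\pi}\fs$ is at least the left
side of~\eqref{eq:stop}, and the right side is at least~$c$. This proves~(a).

\smallskip
For (b), apply Lemma~\ref{lem:sign} to $-\chi$ with the players exchanged. The
$\chi$-forks are the same. Since \eqref{eq:stop} is an identity and Lemmas
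\ref{lem:fork} and~\ref{lem:safe} hold for both players, the two constructions
apply with the inequalities reversed. The only difference is that $M$ may be
infinite in the first case, and then $\Ex f\ge M>c$ holds directly.
\end{proof}

\section{Concurrent Games}

In a \emph{concurrent game}, every state has a nonempty countable set of actions
for each player, and at least one of the two sets is finite. The players choose
actions simultaneously, and the pair determines a distribution on countably many
outgoing transitions. Histories record the actions and the transitions.
Strategies map histories to \emph{mixed actions}, i.e., distributions on
actions. Facts (F2)--(F4) remain valid.

Corollary~\ref{cor:iff} fails for these games~\cite{ABH}. Nevertheless,
almost-sure determinacy extends to all thresholds in the following form.

\begin{theorem}\label{thm:conc}
Let $f$ be a bounded Borel payoff in a countable concurrent game, and let
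$c\in\mathbb{R}$. Exactly one of the following holds.
\begin{enumerate}
\item[(1)] Min can enforce $\Ex f<c$.
\item[(2)] Max has a strategy $\sigma$ such that $\Ex_{r,\sigma,\pi}f\ge c$ for
every $\pi$ that enforces $\Ex f\le c$.
\end{enumerate}
\end{theorem}

For an event and $c=1$, every $\pi$ enforces $\Ex f\le c$, so (2) says that Max
wins almost surely. The proof restricts Min to the first moves of optimal
strategies, and Max to the actions that no optimal strategy punishes. A similar
restricted game is used in~\cite{ABH} for finite games with terminal rewards of
one sign.

\begin{proof}
The alternatives clearly exclude each other. Put
$v(h):=\inf_\pi\sup_\sigma\Ex_{h,\sigma,\pi}f$. In this proof $\pi$ is
\emph{optimal} from~$h$ if it enforces $\Ex f\le v(h)$, and \emph{strict} if it
enforces $\Ex f<v(h)$. Let $Z$ be the set of histories from which Min has an
optimal strategy but no strict one. If $v(r)<c$, then (1) holds. If no strategy
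enforces $\Ex f\le c$, then (2) holds. So we may assume $v(r)=c$ and $r\in Z$,
and we must prove~(2).

\para{The restricted game.}
Let $h\in Z$. An optimal $\pi$ \emph{refutes} an action $a$ if
$\Ex_{h,\sigma,\pi}f<v(h)$ for every $\sigma$ that begins with~$a$. Let $C(h)$
be the set of actions that no optimal strategy refutes. Let $Y(h)$ be the set of
mixed actions $\pi(h)$ with $\pi$ optimal from~$h$. A mixture of optimal
strategies with positive weights is optimal, and it refutes every action that
one of them refutes. So $Y(h)$ is convex, and some optimal $\pi_h$ refutes all
actions outside $C(h)$. As $\pi_h$ is not strict, $C(h)$ is nonempty.

Let $a\in C(h)$, let $\pi$ be optimal from~$h$, and let $q$ be the distribution
of the next history under $a$ and $\pi(h)$. We claim:
\begin{enumerate}
\item[(i)] if $q(h')>0$, then $\pi$ is optimal from $h'$, and $h'\in Z$;
\item[(ii)] $\sum_{h'}q(h')v(h')=v(h)$.
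\end{enumerate}
Indeed, since $\pi$ does not refute~$a$, we have
$\sum_{h'}q(h')\gamma_\pi(h')=v(h)$. If (i) failed at~$h'$, then some strategy
would enforce $\Ex f<\gamma_\pi(h')$ from~$h'$. Substituting it for $\pi$
below~$h'$ would give an optimal strategy that refutes~$a$. This proves~(i),
and (ii) follows.

Let $\game^*$ be the game from $r$ in which, at each history~$h$, Max must
choose a distribution on $C(h)$ and Min must choose an element of $Y(h)$. By~(i)
all its histories are in~$Z$. By~(ii), $v(w_n)$ is a bounded martingale under
all its strategy pairs. Let $\ev$ be the event $f(w)\ge\limsup_n v(w_n)$.

\para{The event $\ev$ has a value at every history of $\game^*$.}
Since the mixed actions of Min are restricted, we repeat Martin's argument. For
a map $\beta$ from the successors of~$k$ in $\game^*$ to $[0,1]$, let
$\nu_k(\beta)$ be the value of one round of $\game^*$ at~$k$ with
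payoff~$\beta$. It exists by the minimax theorem~\cite{Sion}. Indeed, the payoff
is bilinear and Lipschitz in total variation, both sets of mixed actions are
convex, and one of them has compact closure.

Fix a starting history, an initial budget $b_0\in(0,1)$ and $\epsilon>0$. In the
auxiliary game, at history $k$ with budget~$b<1$, Min names a $\beta$ with
$\nu_k(\beta)\le b$. Max answers with a successor $k'$ such that $\beta(k')<1$,
and $\beta(k')$ is the new budget. Min wins if $1_\ev(w)\le\limsup_n b_n$. This
game is determined by~(F1).

If Min has a winning strategy, then in round~$n\ge0$ of $\game^*$ she plays
$\epsilon2^{-n}$-optimally for the map $\beta$ that it names. In conditional
expectation the budget rises by at most $\epsilon2^{-n}$. So the budgets
converge almost surely, and $\Prob(\ev)\le b_0+2\epsilon$.

If Max has a winning strategy $\tau$, then define $\iota$ by~\eqref{eq:iota}. We
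have $\nu_k(\iota)\ge b$. Otherwise $\min(\iota+\eta,1)$ would be legal for some
$\eta>0$, and the answer to it would contradict~\eqref{eq:iota}. In round~$n$
Max plays $\epsilon2^{-n}$-optimally for~$\iota$. If the next history has
$\iota(k')>0$, then he extends the auxiliary position by a $\beta$ with
answer~$k'$ and $\beta(k')\ge\iota(k')-\epsilon2^{-n}$. Otherwise he sets all
later budgets to~$0$. In conditional expectation the budget falls by at most
$2\epsilon2^{-n}$, and $\limsup b_n\le1_\ev$. So $\Prob(\ev)\ge b_0-4\epsilon$.
As $b_0$ and $\epsilon$ are arbitrary, the value exists.

\para{This value is $1$.}
Suppose that, from some history $k$, a strategy $\pi$ enforces
$\Prob(\neg\ev)\ge2\delta>0$ in~$\game^*$. At each history $h$ that is $n$
rounds below~$k$, replace $\pi(h)$ by $(1-\eta_n)\pi(h)+\eta_n\pi_h(h)$, where
$\eta_n:=\delta2^{-n-1}$. This changes the probability of any event by at
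most~$\delta$. So the new~$\pi$ enforces $\Prob(\neg\ev)\ge\delta$. Moreover,
each $\pi(h)$ is now the first move of an optimal mixture $\pi'_h$ that refutes
all actions outside $C(h)$. The proof of Lemma~\ref{lem:reset} applies unchanged
to~$\game^*$. Let $K$ be the set that part~(1) gives for $\pi$ and~$\neg\ev$.

In the original game, let Min follow~$\pi$ with two exceptions. When the play
visits~$K$, she switches to an optimal strategy. If before that Max plays an
action outside $C(h)$ at some~$h$, then she continues with $\pi'_h$.
Fix~$\sigma$. Freeze the process $v(w_n)$ at $v(h)$ when the first exception
occurs at~$h$. By~(ii) this gives a bounded martingale, so its limit $X$
satisfies $\Ex X=v(k)$.

Given an exception of the first kind at~$h$, the expected payoff is at
most~$v(h)$. Given one of the second kind, it is less than $v(h)$. By (F4) and
the choice of~$K$, almost every play without an exception has $f<X$. If
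exceptions of the second kind have probability~$0$, then $\sigma$ acts as a
strategy of $\game^*$ before~$K$, and the plays without an exception have
probability at least $\delta/2$. In all cases $\Ex f<\Ex X=v(k)$. So Min has a
strict strategy from~$k$, which contradicts $k\in Z$.

\para{Strategy $\sigma$:}
By Lemma~\ref{lem:reset}(2), Max has a strategy $\sigma$ that enforces
$\Prob(\ev)=1$ in~$\game^*$. Let $\pi$ be optimal from~$r$. By~(i) and
induction, $\pi(h)\in Y(h)$ at every history that has positive probability under
$\sigma,\pi$. So the play is one of~$\game^*$, and
$\Ex f\ge\Ex\lim_n v(w_n)=c$.
\end{proof}

\section{Topological Requirements}

Let $\Lambda$ be a countable set of colors, and let
$\varphi\colon\Lambda^\omega\to\mathbb{R}$ be bounded and Borel. In a game whose
transitions are colored, $\varphi$ defines a payoff. We call $\varphi$
\emph{strongly determined on a class} of games if, for every colored game in the
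class, all threshold objectives are strongly determined at every initial state.
Recall that $\varphi$ is \emph{lower semicontinuous} if all sets
$\{\varphi>t\}$ are open, and \emph{upper semicontinuous} if all sets
$\{\varphi<t\}$ are open. For an event this means open and closed, respectively.

\begin{theorem}\label{thm:class}
A bounded Borel function $\varphi$ is strongly determined
\begin{enumerate}
\item[(1)] on finitely branching games iff it is lower semicontinuous or upper
semicontinuous;
\item[(2)] on games in which each state of Min (resp.\ Max) has finitely many
successors iff it is lower (resp.\ upper) semicontinuous;
\item[(3)] on concurrent games with finite action sets iff it is continuous.
\end{enumerate}
\end{theorem}

The positive parts use a standard compactness argument.

\begin{lemma}\label{lem:compact}
Suppose that Min has finitely many choices at each history of a turn-based or
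concurrent game, and that $f$ is lower semicontinuous and bounded below. Then
the infimum in $\inf_\pi\sup_\sigma\Ex_{h,\sigma,\pi}f$ is attained for
every~$h$.
\end{lemma}

\begin{proof}
Assume $f\ge0$. The strategies of Min form a product of finite-dimensional
simplices, which is compact. For fixed~$\sigma$, each $\Prob[k]$ is continuous
in~$\pi$. An open set is a countable disjoint union of sets~$[k]$, so its
probability is lower semicontinuous in~$\pi$. Hence so is
\[
\Ex f=\sup_n\,2^{-n}\sum_{j\ge1}\Prob(f>j2^{-n}),
\]
and so is its supremum over~$\sigma$. A lower semicontinuous function on a
compact space attains its infimum.
\end{proof}

The lemma allows unbounded payoffs. With Corollary~\ref{cor:iff} it shows, for
instance, that finitely branching games with nonnegative total rewards are
strongly determined.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Sufficiency in (1) and~(2) follows from Lemma~\ref{lem:compact}, its dual, and
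Corollary~\ref{cor:iff}. In~(3) the value exists~\cite{MS98}, and by the lemma
and its dual both players have optimal strategies. This decides every threshold.

For necessity, suppose that $\varphi$ is not upper semicontinuous. Then there
are a word $y=y_0y_1\cdots$, a number $\delta>0$, and words $z^n$ that begin
with $y_0\cdots y_n$ and satisfy $\varphi(z^n)\ge\varphi(y)+\delta$. For
$\theta\in[0,1]$, let $R(n,\theta)$ be a random state from which two infinite
paths start. They are colored by $z^n$ and by~$y$ from position $n+1$ on. The
first has probability $\theta\delta/(\varphi(z^n)-\varphi(y))$, and a path of
probability~$0$ is omitted. Entering $R(n,\theta)$ after the colors
$y_0\cdots y_n$ yields the expected payoff $\varphi(y)+\theta\delta$. Dually, if
$\varphi$ is not lower semicontinuous, then there are a word~$x$, a number
$\delta'>0$, and states $R'(n,\theta)$ that yield $\varphi(x)-\theta\delta'$
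after $x_0\cdots x_n$.

(1) Suppose that both properties fail. We generalize the two ladders
of~\cite[Theorem~3]{KMSW}. Max has states $s_1,s_2,\dots$, and from $s_n$ he
moves with color $y_n$ to $s_{n+1}$ or to $R(n,1-2^{-n})$. If $s_1$ is entered
with color~$y_0$, then the value is $\varphi(y)+\delta$ and Max cannot attain
it. Build the dual ladder for Min from $x$ and~$R'$. A random initial state that
enters the two ladders with colors $y_0$ and $x_0$ is a fork. Neither player has
an optimal strategy there, so neither wins when the threshold is the value.

(2) By symmetry we treat the case of Min. If $\varphi$ is not lower
semicontinuous, then keep her ladder. Replace the ladder of Max by one state of
Max, entered with color~$x_0$, that has transitions colored $x_1$ to all
$R'(1,2^{-n})$ with $n\ge1$. He cannot attain its value $\varphi(x)$, so the
initial state is again a fork.

(3) By symmetry assume that $\varphi$ is not upper semicontinuous, and rescale
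so that $\varphi(y)=0$ and $\delta=1$. We unfold the explosive snowball game
of~\cite{ABH} along~$y$. The initial state is~$s_0$. At $s_n$, Max picks a row
and Min picks a column of the following table, and all transitions have
color~$y_n$.
\[
\begin{array}{c|cc}
&\text{wait}&\text{throw}\\ \hline
\text{hide}&s_{n+1}&R(n,1/2)\\
\text{run}&R(n,1)&R(n,0)
\end{array}
\]
If Max never runs, then Min always waits and the payoff is~$0$. Otherwise let
$s_n$ be the first state at which he runs with some probability $\rho>0$. Min
waits until $s_n$ and throws there, which yields $(1-\rho)/2$. So Max cannot
enforce $\Ex\varphi\ge1/2$.

Conversely, let Min throw at $s_n$ with probability~$q_n$. If $q_n>1/2$ for
all~$n$, then hiding forever yields~$1/2$. If $q_n\le1/2$ for some~$n$, then
hiding until $s_n$ and running there yields at least~$1/2$. So Min cannot
enforce $\Ex\varphi<1/2$.
\end{proof}

\section{Conclusions and Open Problems}

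In countable turn-based games, every failure of strong determinacy is caused by
a fork, whatever the Borel payoff and the threshold (Theorem~\ref{thm:main}).
This gives a common reason for the earlier positive results. For events there
are no forks of value~$1$, and finitely branching reachability games have no
forks at all. Among events, the latter result extends to the open and the closed
ones and to no others (Theorem~\ref{thm:class}).

For concurrent games, Theorem~\ref{thm:conc} describes when Min can stay
strictly below a threshold. We do not know a structural condition, like the
absence of forks, that characterizes the strongly determined concurrent games.
Also, all strategies constructed here may depend on the whole history. It would
be interesting to know how much memory is needed to win at the value in
fork-free games with, say, parity objectives.

\end{document}
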